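\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Kaehler submanifolds and horospheres:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Dajczer and Vlachos that a
Kaehler submanifold $M^{2n}$, $n\geq 4$, of hyperbolic space $\Hy^{2n+2}$
with no flat points lies locally in a horosphere. The Gauss equation is read
in the complex exterior square of the tangent space, where Cartan's lemma
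produces the umbilical normal vector and no theory of flat bilinear forms is
needed. The same identity yields their estimate for the holomorphic sectional
curvature in codimension $p\leq n-2$.
\end{abstract}

Isometric immersions of Kaehler manifolds $M^{2n}$, $n\geq 2$, into Euclidean
space are called real Kaehler submanifolds. Their systematic study goes back
to Dajczer and Gromoll, who parametrized the hypersurfaces without flat points
in \cite{DG1}. In the other space forms, low codimension is much more
restrictive. Ryan \cite{Ry} determined the hypersurfaces, and Florit, Hui and
Zheng \cite{FHZ} showed that in $\Sf^{2n+p}$, $p\leq n-1$, one only finds open
pieces of products of round two-spheres.

The hyperbolic space $\Hy^{2n+p}$ of curvature $-1$ has more examples, because
its horospheres are Euclidean and hence carry real Kaehler submanifolds. The
aim of this note is to give a short proof of the following converse in
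codimension two, due to Dajczer and Vlachos \cite[Theorem 1]{DV}.

\begin{theorem}\label{main}
Let $M^{2n}$, $n\geq 4$, be a Kaehler manifold with no flat points. Any
isometric immersion $f\colon M^{2n}\to\Hy^{2n+2}$ maps each connected
component of $M^{2n}$ into a horosphere. Thus, on each component, $f$ is a
real Kaehler hypersurface of $\R^{2n+1}$ followed by the inclusion of
$\R^{2n+1}$ as a horosphere.
\end{theorem}

The difficulty is to find a unit normal vector whose shape operator is the
identity. In \cite{DV} it comes from a flat bilinear form with values in a
space of indefinite signature, by means of Moore's result on regular elements
\cite{Mo} and the analysis of a degenerate subspace of a Lorentzian space. It
is noted there that a lemma from \cite{DG2} could be used instead. Chion and
Dajczer \cite{CD} later obtained a global version that includes $n=3$ and
allows a nowhere dense set of flat points, again through flat bilinear forms.

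Here we regard the tangent space as a complex vector space. In its complex
exterior square the curvature term drops out of the Gauss equation, leaving
$$
A_1X\wedge A_2'{}\!\!\!\!\!\!\!\phantom{A}\kern-0.75em
$$
\vspace{-7ex}
$$
A_1X\wedge A_1Y+A_2X\wedge A_2Y=X\wedge Y
$$
for the shape operators $A_1,A_2$ of an orthonormal normal basis. A few lines
of linear algebra then give the required vector. From that point on we follow
\cite{DV} and conclude with the Codazzi equation.

\begin{example}
{\em As observed in \cite{DV}, the theorem fails for $n=3$. A counterexample
is the product $\Hy^2_{c_1}\times\Sf^2_{c_2}\times\Sf^2_{c_3}\subset\Hy^8
\subset\Les^3\times\R^3\times\R^3$, where $\Les^m$ is Lorentz space and the
curvatures satisfy $1/c_1+1/c_2+1/c_3=-1$.}
\end{example}

The same identity also handles the general result of \cite{DV} for higher
codimension, which is Theorem 7 there and has the bound $m\geq n-p-1$.

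\begin{theorem}\label{general}
Let $f\colon M^{2n}\to\Hy^{2n+p}$, $p\leq n-2$, be an isometric immersion of
a Kaehler manifold. Every tangent space contains a complex subspace of complex
dimension $m\geq n-p$ on which the holomorphic sectional curvature is
nonpositive.
\end{theorem}

In particular, no such immersion exists if the holomorphic sectional curvature
is positive at some point. The sharp bound $m\geq n-p+1$ was proved in
\cite{CD} by a longer argument. Theorem \ref{general} plays no role in our
proof of Theorem~\ref{main}.

\section{The proofs}

Let $f\colon M^{2n}\to\Hy^{2n+p}$ be an isometric immersion of a Kaehler
manifold $(M^{2n},J)$, with second fundamental form $\a$. Fix $x\in M^{2n}$
and make $V=T_xM$ a complex vector space by setting $iX=JX$. Dimensions of
subspaces of $V$, as well as the product $\wedge$, are taken over $\C$. The
metric $\<\,,\,\>$ is the real one. Let $A_1,\ldots,A_p$ be the shape
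operators of an orthonormal normal basis $\xi_1,\ldots,\xi_p$ at $x$. They
are symmetric and, in general, only $\R$-linear. For $X\in V$ set
$$
U_X=\mathrm{span}_\C\{A_1X,\ldots,A_pX\}.
$$

\begin{lemma}\label{wedge}
For all $X,Y\in V$ we have, in $\Lambda^2_\C V$,
\begin{equation}\label{key}
\sum_{j=1}^pA_jX\wedge A_jY=X\wedge Y.
\end{equation}
If $p\leq n-2$, then $X\in U_X$ for all $X\in V$.
\end{lemma}

\proof Identify real bivectors with skew-symmetric endomorphisms by
$(X\wedge_\R Y)Z=\<Y,Z\>X-\<X,Z\>Y$. The Gauss equation reads
\begin{equation}\label{gauss}
R(X,Y)=\sum_{j=1}^pA_jX\wedge_\R A_jY-X\wedge_\R Y.
\end{equation}
Conjugation by $J$ sends $X\wedge_\R Y$ to $JX\wedge_\R JY$. Since
$iX\wedge iY=-X\wedge Y$, the natural map $\Lambda^2_\R V\to\Lambda^2_\C V$
annihilates every endomorphism that commutes with $J$. As $M^{2n}$ is Kaehler,
it annihilates $R(X,Y)$, and this is \eqref{key}.

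In the quotient $V/U_X$, equation \eqref{key} becomes $[X]\wedge[Y]=0$ for all
$Y$. If $p\leq n-2$, the quotient has dimension at least two, and so
$[X]=0$.\qed

\begin{lemma}\label{umbilical}
If $p=2$ and $n\geq 4$, there is an orthonormal normal basis $\delta,\eta$ at
$x$ such that $A_\delta=I$ and $\ker A_\eta\neq 0$.
\end{lemma}

\proof We first find a complex subspace $L\subset V$, $\dim L\geq 2$, on which
each $A_j$ is multiplication by a constant. If $A_1$ and $A_2$ preserve every
complex line, we take $L=V$: writing $A_jX=c(X)X$, additivity gives
$c(X)=c(X+Y)=c(Y)$ for $\C$-independent $X,Y$, so $c$ is constant.

Otherwise, choose $X$ with $U_X\not\subset\C X$. By Lemma \ref{wedge} we have
$X=c_1A_1X+c_2A_2X$ with $c_1,c_2\in\C$. In particular $U_X$ is not a line,
that is, $A_1X\wedge A_2X\neq 0$. Now \eqref{key} takes the form
$$
A_1X\wedge(A_1Y-c_1Y)+A_2X\wedge(A_2Y-c_2Y)=0.
$$
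Wedging with $A_2X$ and with $A_1X$, as in Cartan's lemma, we see that
$A_jY-c_jY\in U_X$ for all $Y$. Hence the adjoint $A_j-\bar c_jI$ of
$A_j-c_jI$ vanishes on $L=U_X^\perp$, which has dimension $n-2\geq 2$.

In both cases $A_j|_L=a_jI$, and $a_j$ is real because $A_j$ is symmetric. Put
$\delta=a_1\xi_1+a_2\xi_2$. For $Z\in L$ and $Y\in V$, equation \eqref{key}
gives
$$
Z\wedge(A_\delta Y-Y)=0.
$$
Since $\dim L\geq 2$, it follows that $A_\delta=I$. Finally, any normal vector
$\xi$ satisfies $A_\xi|_L=\<\xi,\delta\>I$. Thus $\|\delta\|=1$, and
$A_\eta|_L=0$ for a unit normal $\eta\perp\delta$.\qed

\noindent\emph{Proof of Theorem \ref{main}:}
At each point take $\delta,\eta$ as in Lemma \ref{umbilical}. Then
\eqref{gauss} reduces to $R(X,Y)=A_\eta X\wedge_\R A_\eta Y$. There are no
flat points, so $A_\eta$ has real rank at least two. Being also singular,
$A_\eta$ is not a multiple of $I$. Therefore the bundle map $\xi\mapsto A_\xi$
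is injective, and the preimage $\delta$ of $I$ is a smooth vector field.

At any point write $\nabla^\perp_X\delta=\omega(X)\eta$. The Codazzi equation
for $A_\delta=I$ is
$$
\omega(X)A_\eta Y=\omega(Y)A_\eta X.
$$
If $\omega\neq 0$, then $A_\eta$ has real rank at most one, which we have
excluded. Hence $\delta$ is parallel. In the hyperboloid model
$\Hy^{2n+2}\subset\Les^{2n+3}$ we then have $d\delta=-df$, so $v=f+\delta$ is
constant on each connected component. Since $\<v,v\>=0$ and $\<f,v\>=-1$, that
component is mapped into the horosphere $\{y\in\Hy^{2n+2}:\<y,v\>=-1\}$.\qed

\begin{remark}
{\em Equation \eqref{key} carries the same information as the flatness of the
bilinear form in \cite{DV}, and is a variant of the complexified Gauss
equation used in \cite{FHZ}. The subspace $U_X^\perp$ appears in \cite{DV} as
the kernel attached to a regular element. The gain in Lemma \ref{umbilical} is
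that \eqref{key} determines the shape operators on $U_X^\perp$ directly. In the
next proof, by contrast, we do borrow Moore's idea \cite{Mo} of perturbing a
vector of maximal rank.}
\end{remark}

\noindent\emph{Proof of Theorem \ref{general}:}
Choose $X\in V$ with $r=\dim U_X$ maximal, and order the $\xi_j$ so that
$A_1X,\ldots,A_rX$ is a basis of $U_X$. Then $\dim U_X^\perp\geq n-p$. Given a
unit vector $Z\in U_X^\perp$, the $\C$-linear form
$\ell=\<\cdot\,,Z\>+i\<\cdot\,,JZ\>$ vanishes on $U_X$, which contains $X$.
Contracting \eqref{key} for $Y=Z$ with $\ell$, we obtain $TX=0$, where
$$
T=\sum_{j=1}^p\ell(A_jZ)A_j-I.
$$
For $t\in\R$ set $X_t=X+tJZ$. By Lemma \ref{wedge}, the vector $TX_t=t\,TJZ$
lies in $U_{X_t}$, whose dimension is at most $r$. Hence
$$
A_1X_t\wedge\cdots\wedge A_rX_t\wedge TJZ=0
$$
for $t\neq 0$, and by continuity for $t=0$. Thus $TJZ\in U_X$, and so
$$
0=\<TJZ,JZ\>=\<\a(Z,Z),\a(JZ,JZ)\>+\|\a(Z,JZ)\|^2-1.
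$$
The Gauss equation now gives $K(Z,JZ)=-2\|\a(Z,JZ)\|^2\leq 0$.\qed

\end{document}
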